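\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lam}{\lambda}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{\LARGE Sharp Weak-Type Asymptotics for Convolution on the\\
Boolean Hypercube and Finite Product Spaces}
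\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lam$ be the uniform measure on $\{-1,1\}^n$, let $T_{\mu_a}$ be
convolution with the coin of bias $a\in(0,1)$, and put
$\psi_{\mu_a}(u)=\sup\{u\lam(T_{\mu_a}f\geq u):f\geq0,\ \norm f_1=1\}$.
Talagrand's conjecture, proved by \citet{LuGuoFang2026}, bounds this quantity by
a dimension-free multiple of $1/\sqrt{\log u}$. We find the exact asymptotic
constant:
\[
 \lim_{u\to\infty}\sqrt{\log u}\,\sup_n\psi_{\mu_a}(u)
 =\left(\frac{1+a}{1-a}\cdot
 \frac{(1+a)\log(1+a)+(1-a)\log(1-a)}{4\pi a^2}\right)^{1/2}.
\]
We also find the exact constant for the noise operator on the powers of any
finite probability space. It depends only on $a$ and the smallest atom, and the
error estimate is uniform in both. On the hypercube we prove in addition an
explicit bound that improves the best known one at every level $u$. The argument
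starts from the level-set comparison of \citet{Shaposhnikov2026}. Its main new
tool is an entropy clock, which controls the variance of the comparison
martingale with no loss in the leading constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Write $\lam$ for the uniform probability on $G=\{-1,1\}^n$ and $\odot$ for the
coordinatewise product. For $0<a<1$, consider
\[
 \mu_a=\left(\frac{1+a}2\delta_1+\frac{1-a}2\delta_{-1}\right)^{\otimes n},
 \qquad
 T_{\mu_a}f(x)=\int_Gf(x\odot y)\dd\mu_a(y),
 \qquad \kappa_a=\frac{1+a}{1-a}.
\]
The gain of $T_{\mu_a}$ over Markov's inequality is measured by
\[
 \psi_{\mu_a}(u)=\sup\left\{u\lam(\{T_{\mu_a}f\geq u\}):
 f\geq0,\ \norm f_1=1\right\}.
\]
\citet{Talagrand1989} asked whether $\sqrt{\log u}\,\psi_{\mu_a}(u)$ is bounded
uniformly in $u$ and $n$. His example of a point mass shows that no faster decay
in $u$ is possible \citep{Talagrand2016}. The corresponding question in Gauss
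space was raised by \citet{Ball2013} and settled by the works of
\citet{EldanLee2018} and \citet{Lehec2016}.

On the hypercube, \citet{Chen2025} used a perturbed reverse heat process to come
within a factor $(\log\log u)^{3/2}$ of the conjecture, and
\citet{XiangZhang2026} lowered the loss to $\log\log u$. The conjecture itself is
Theorem~1.1 of \citet{LuGuoFang2026}, which bounds
$\sqrt{\log u}\,\psi_{\mu_a}(u)$ by a universal multiple of
$\kappa_a^2(\log\kappa_a/(\kappa_a-1))^{1/2}$. That theorem has since been
strengthened in two directions. \citet{Shaposhnikov2026} found a short martingale
proof of
\begin{equation}\label{eq:previous}
 \psi_{\mu_a}(u)\leq\sqrt{\kappa_a/\log u},
\end{equation}
the best bound we know of. For $u\to\infty$ his argument gives a further factor
$2^{-1/2}+o(1)$. \citet{Marsh2026} carried the coupling proof over to powers of
an arbitrary finite probability space, with a constant that grows at least
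polynomially in the reciprocal of the smallest atom. None of these works
identifies the optimal constant.

Here we determine it. Set
\[
 D(a)=\frac{1+a}2\log(1+a)+\frac{1-a}2\log(1-a),
 \qquad
 C_a=\left(\frac{\kappa_aD(a)}{2\pi a^2}\right)^{1/2}.
\]

\begin{theorem}\label{thm:main}
For all $0<a<1$ and $u>1$,
\begin{equation}\label{eq:main}
 \left|\,\sup_{n\geq1}\psi_{\mu_a}(u)-\frac{C_a}{\sqrt{\log u}}\right|
 \lesssim\frac{\kappa_a}{\log u}\log\left(2+\frac{\log u}{\kappa_a}\right).
\end{equation}
In particular, $\sqrt{\log u}\,\sup_n\psi_{\mu_a}(u)\to C_a$ as $u\to\infty$.
Moreover, for all $0<a<1$, $u>1$ and $n\geq1$,
\begin{equation}\label{eq:explicit}
 \psi_{\mu_a}(u)\leq\frac12\sqrt{\frac{\kappa_a}{\log_2u}}.
\end{equation}
\end{theorem}

The ratio $D(a)/a^2=\sum_{k\geq1}a^{2k-2}/(2k(2k-1))$ increases from $1/2$ to
$\log2$, so $0.282<C_a/\sqrt{\kappa_a}<0.333$. Hence \eqref{eq:main} is an
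asymptotic equality whenever $(1-a)\log u\to\infty$, even if $a$ varies with $u$.
The bound \eqref{eq:explicit} is smaller than \eqref{eq:previous} by a factor
$2/\sqrt{\log2}>2.4$. We do not know the best coefficient in
\eqref{eq:explicit}, but it is at least $(2e)^{-1/2}>0.428$. To see this, take a
point mass with $\kappa_a=2n$ and $u=(1+a)^n$, and let $n\to\infty$. Since
$(2e)^{-1/2}>(2\pi)^{-1/2}$, the same example shows that the upper bound in
\eqref{eq:main} needs an error term.

We deduce \eqref{eq:main} from a result on general product spaces. Let
$(\Omega,\lam_1)$ be a finite probability space with at least two points and
smallest atom $p>0$. On $G=\Omega^n$ with $\lam=\lam_1^{\otimes n}$, the noise
operator is
\[
 T_af(x)=\int_Gf\dd(K_{x_1}\otimes\dots\otimes K_{x_n}),
 \qquad K_y=a\delta_y+(1-a)\lam_1.
\]
On the uniform hypercube, $T_a=T_{\mu_a}$. Let $\Psi(u)$ be the supremum of
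$u\lam(\{T_af\geq u\})$ over all $n\geq1$ and all $f\geq0$ with $\norm f_1=1$.
Define
\begin{equation}\label{eq:Q}
 q=a+(1-a)p,\qquad
 D=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad
 Q=\frac{qD}{a^2(1-q)}.
\end{equation}

\begin{theorem}\label{thm:product}
For every such $(\Omega,\lam_1)$, every $0<a<1$ and every $u>1$,
\begin{equation}\label{eq:product}
 \left|\Psi(u)-\sqrt{\frac Q{2\pi\log u}}\right|
 \lesssim\frac Q{\log u}\log\left(2+\frac{\log u}Q\right),
\end{equation}
and
\begin{equation}\label{eq:order}
 \Psi(u)\asymp\min\left\{1,\sqrt{\frac{\log(2+a/p)}{(1-a)\log u}}\right\}.
\end{equation}
The implied constants are universal.
\end{theorem}

The true cost of a small atom is thus $\sqrt{\log(1/p)}$. As
\citet{Marsh2026} observes, a Markov kernel $P$ that preserves $\lam_1$ and
satisfies $P(x,y)\geq(1-a)\lam_1(y)$ is the product of the one-coordinate noise
operator and another kernel preserving $\lam_1$. The upper bounds of
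Theorem~\ref{thm:product} therefore apply to all tensor powers of such a $P$.

Our starting point is the scheme of \citet{Shaposhnikov2026}. One reveals the
coordinates in order and compares two martingales on the level set, one under
$\lam$ and one conditional on the input of the noise. He stops when the
likelihood ratio reaches $u$, bounds the first martingale from below through
$\log(1+x)\leq x$, and bounds the second by Cauchy--Schwarz. Both bounds lose a
constant factor. We avoid these losses as follows. If $v$ is the conditional
density of the next coordinate, we use the weight $v\log v/(v-1)$, whose drift
after centering is exactly the conditional entropy. We then show that the
conditional variance of the second martingale is dominated by a quantity that
can be read off from the output alone, and whose mean is at most $Q$ times that
entropy. Both inequalities are equalities for a point mass on the lightest atom.
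This quantity defines the entropy clock, and we stop when the clock reaches
$Q\log u$. The variance budget is then deterministic, so a Gaussian comparison
can replace Cauchy--Schwarz and produce the factor $1/\sqrt{2\pi}$. For the
matching lower bound, we average copies of Talagrand's example over disjoint
blocks of coordinates.

\vspace{1em}

\noindent\textbf{The role of AI in this proof.}
The arguments and the text were produced by the AI model Claude. They have not
been formally verified.

\vspace{1em}

\noindent\textbf{Notation.}
For $h:\Omega\to\R$, put $\av h=\int h\dd\lam_1$ and $\osc h=\max h-\min h$. The
standard normal density and distribution function are $\varphi$ and $\Phi$, and
$I=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The letter $C$ stands for a
universal constant that may change between occurrences. The relation
$A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

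\section{Preliminaries}\label{sec:prelim}

We work in the setting of Theorem~\ref{thm:product} and abbreviate
\[
 b=1-a,\qquad\beta=\frac qp=b+\frac ap,\qquad
 \ell=\log u,\qquad\eta=\frac Q\ell.
\]
Then $b<1<\beta$, $1-q=b(1-p)$, $q-p=a(1-p)$ and $\beta/(\beta-b)=q/a$.

\subsection{The entropy weight and the constant \texorpdfstring{$Q$}{Q}}

For $s>0$, let
\[
 \omega(s)=\frac{s\log s}{s-1}=\int_0^1\frac{s}{1-\theta+\theta s}\dd\theta,
 \qquad\omega(1)=1.
\]
For $0<s<t$ this gives
\begin{equation}\label{eq:slope-integral}
 t\,\frac{\omega(t)-\omega(s)}{t-s}
 =\int_0^1\frac t{1-\theta+\theta t}\cdot
 \frac{1-\theta}{1-\theta+\theta s}\dd\theta.
\end{equation}
The right side is positive, increasing in $t$ and decreasing in $s$. Since
\[
 D=p\beta\log\beta+(1-p)b\log b=a(1-p)\bigl(\omega(\beta)-\omega(b)\bigr),
\]
its value at $(s,t)=(b,\beta)$ is $qD/(a^2(1-p))=bQ$. Therefore
\begin{equation}\label{eq:slope}
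 0\leq t\bigl(\omega(t)-\omega(s)\bigr)\leq bQ\,(t-s)
 \qquad\text{for }b\leq s\leq t\leq\beta.
\end{equation}
At $(s,t)=(b,\beta)$, the first factor in \eqref{eq:slope-integral} decreases in
$\theta$ and the second lies in $[1-\theta,1]$. Chebyshev's integral inequality
then gives $\omega(\beta)/2\leq bQ\leq\omega(\beta)$. Combining this with
$\max\{1,\log\beta\}\leq\omega(\beta)\leq1+\log\beta$ and $\log(1/b)\leq1/b$, we
get
\begin{equation}\label{eq:Q-size}
 Q\asymp\frac{\log(2+a/p)}{1-a},\qquad Q\geq\frac12,\qquad
 |\log s|\leq2Q\quad\text{for }s\in[b,\beta].
\end{equation}
Also $D\leq Q$, because $q\geq a$.

\subsection{Revealing the coordinates}

Fix $n$, a function $f\geq0$ with $\norm f_1=1$, and a level $u>1$. Put
\[
 g=T_af>0,\qquad\dd\nu=g\dd\lam,\qquad A=\{g\geq u\},\qquad\psi=u\lam(A).
\]
Let $Y$ have law $f\dd\lam$. Given $Y$, let $X_1,\dots,X_n$ be independent with
$X_i\sim K_{Y_i}$. The kernel $K$ is reversible for $\lam_1$, so $X\sim\nu$. We
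use the two filtrations
\[
 \F_i=\sigma(X_1,\dots,X_i),\qquad\cG_i=\sigma(Y,X_1,\dots,X_i).
\]
Let $g_i(x_1,\dots,x_i)$ be the $\lam$-average of $g$ over the last $n-i$
coordinates, and set
\[
 v_i(z)=\frac{g_i(x_1,\dots,x_{i-1},z)}{g_{i-1}(x_1,\dots,x_{i-1})},
 \qquad z\in\Omega.
\]
A sequence of functions on $\Omega$ is called \emph{predictable} if, like
$(v_i)$, its $i$th term is determined by $x_1,\dots,x_{i-1}$. We suppress this
dependence. The measure $v_i\dd\lam_1$ is the law of $X_i$ given $\F_{i-1}$, and
so it is a mixture of the measures $K_y$. Thus
\begin{equation}\label{eq:chain}
 b\leq v_i\leq\beta,\qquad\av{v_i}=1,\qquad
 \log g(x)=\sum_{i=1}^n\log v_i(x_i).
\end{equation}
Finally, put $R=u\1_A(X)/g(X)$. For every $h:G\to\R$,
\begin{equation}\label{eq:R}
 0\leq R\leq1,\qquad\E[Rh(X)]=u\int_Ah\dd\lam,\qquad\E R=\psi.
\end{equation}

\section{Main proof}\label{sec:main-proof}

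The asymptotic formulas follow from two propositions. The first is an upper
bound that also records the $\nu$-mass of the level set. It shows that, as
$\eta\to0$, a nearly extremal $f$ must have $\nu(A)$ close to $1/2$.

\begin{proposition}\label{prop:upper}
For every $n$, $f$ and $u>1$ as above,
\begin{equation}\label{eq:upper}
 u\lam(A)\leq\sqrt\eta\,I(\nu(A))+C\eta\log(2+1/\eta).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:lower}
For $1<u\leq u_0$,
\begin{equation}\label{eq:monotone}
 \Psi(u)\geq\frac u{u_0}\left\lfloor\frac{u_0}u\right\rfloor
 \left(1-\frac1{2u}\right)\Psi(u_0)\geq\frac14\Psi(u_0).
\end{equation}
There is a universal $\eta_0\in(0,1/e)$ such that, whenever $\eta\leq\eta_0$,
\begin{equation}\label{eq:lower}
 \Psi(u)\geq\bigl(1-C\eta\log(1/\eta)\bigr)\sqrt{\frac\eta{2\pi}}.
\end{equation}
\end{proposition}

They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The explicit
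bound \eqref{eq:explicit} is proved separately in Section~\ref{sec:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:product} and of \eqref{eq:main}]
Since $I\leq1/\sqrt{2\pi}$, Proposition~\ref{prop:upper} gives the upper half of
\eqref{eq:product}. The lower half follows from \eqref{eq:lower} if
$\eta\leq\eta_0$. If $\eta>\eta_0$ it is trivial, as then
$\sqrt\eta\lesssim\eta$.

By \eqref{eq:Q-size}, the claim \eqref{eq:order} says that
$\Psi(u)\asymp\min\{1,\sqrt\eta\}$. The upper bound follows from
\eqref{eq:product} and Markov's inequality. For the lower bound, decrease
$\eta_0$ so that \eqref{eq:lower} gives $\Psi(u)\geq\sqrt\eta/3$ for
$\eta\leq\eta_0$. If $\eta>\eta_0$, apply \eqref{eq:monotone} with
$\log u_0=Q/\eta_0$ to obtain $\Psi(u)\geq\sqrt{\eta_0}/12$.

On the hypercube, $p=1/2$ and $q=(1+a)/2$. Hence $D=D(a)$ and
$Q=2\pi C_a^2\asymp\kappa_a$, and \eqref{eq:product} becomes \eqref{eq:main}.
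\end{proof}

We now state the four lemmas behind Proposition~\ref{prop:upper}. Let
$w:\Omega\to\R$ be \emph{centered}, meaning $\av w=0$. For $y\in\Omega$, write
\[
 d_y(x)=(w(y)-w(x))_+,\qquad\Gamma_w(y)=\frac{\av{d_y^2}}b,
\]
and define the \emph{score}
\begin{equation}\label{eq:score}
 S_w(y,x)=
 \begin{cases}
 \displaystyle w(x)-\frac ab\,d_y(x),&x\neq y,\\[3mm]
 \displaystyle\frac{b\lam_1(y)w(y)+a\av{d_y}}{b\lam_1(y)+a},&x=y.
 \end{cases}
\end{equation}

On the uniform hypercube, the first lemma is the comparison inequality of
\citet[Section~3]{Shaposhnikov2026}. His sign argument extends to general
$\Omega$ once the score is chosen as in \eqref{eq:score}; see
Section~\ref{sec:comparison}.

\begin{lemma}[Level-set comparison]\label{lem:comparison}
For every predictable sequence of centered functions $w_1,\dots,w_n$,
\[
 \E\left[R\sum_{i=1}^nw_i(X_i)\right]
 \leq\E\left[\1_A(X)\sum_{i=1}^nS_{w_i}(Y_i,X_i)\right].
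\]
\end{lemma}

The second lemma, proved in Section~\ref{sec:variance}, bounds the variance of
the score by the $K_y$-mean of a single function that does not depend on $y$.
This lets us control the variance given $Y$ with a stopping rule that sees only
$X$.

\begin{lemma}[Score variance]\label{lem:variance}
For every centered $w$ and every $y\in\Omega$,
\[
 |S_w(y,\cdot)|\leq\frac{\osc w}b,\qquad
 \int S_w(y,\cdot)\dd K_y=0,\qquad
 \int S_w(y,\cdot)^2\dd K_y\leq\int\Gamma_w\dd K_y.
\]
\end{lemma}

The third lemma chooses the weight and constructs the clock. It is the source of
the constant $Q$, and its proof is in Section~\ref{sec:clock}.

\begin{lemma}[Entropy clock]\label{lem:clock}
Let $v:\Omega\to[b,\beta]$ satisfy $\av v=1$, and put
\begin{equation}\label{eq:clock}
 H=\av{v\log v},\qquad w=\omega(v)-\av{\omega(v)},\qquad
 c=\Gamma_w+QH-\av{v\Gamma_w}.
\end{equation}
\begin{enumerate}
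\item[(i)] We have $\osc w\leq bQ$, $\av{vw}=H$ and $\av{v\Gamma_w}\leq QH$.
\item[(ii)] We have $0\leq\Gamma_w\leq c\leq2Q^2$ and $\av{vc}=QH$.
\item[(iii)] Each of the functions $\zeta=\log v-w$ and $\zeta=c/Q-w$ satisfies
\[
 \av{v\zeta}=0,\qquad|\zeta|\leq3Q,\qquad\av{v\zeta^2}\leq9\av{vc}.
\]
\end{enumerate}
\end{lemma}

The fourth lemma is a one-sided martingale central limit theorem. It is proved
in Section~\ref{sec:gaussian} by Lindeberg's method, in the manner of
\citet{Bolthausen1982} and \citet{Rollin2017}. We include the proof because our
clock is adapted but not predictable.

\begin{lemma}[Gaussian comparison]\label{lem:gaussian}
Let $B,\sigma>0$ be constants, and let $(\xi_i,c_i)_{1\leq i\leq n}$ be adapted
to a filtration $(\cH_i)$. Suppose that $|\xi_i|\leq B$, $0\leq c_i\leq2B^2$,
$\sum_ic_i\leq\sigma^2$, and
\[
 \E[\xi_i\mid\cH_{i-1}]=0,\qquad
 \E[\xi_i^2\mid\cH_{i-1}]\leq\E[c_i\mid\cH_{i-1}].
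\]
Then every random variable $W$ with values in $[0,1]$ satisfies
\[
 \E\Bigl[W\sum_i\xi_i\Bigr]\leq\sigma I(\E W)+CB\log(2+\sigma/B).
\]
\end{lemma}

\subsection{The sharp upper estimate}\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $\psi\leq1$, we may assume $\eta\leq1$.

\medskip
\noindent\emph{Step 1: stopping the clock.}
By \eqref{eq:chain}, Lemma~\ref{lem:clock} applies to each $v_i$. Let $w_i$ and
$c_i$ be the predictable functions given by \eqref{eq:clock}, and define
\[
 \tau=\inf\Bigl\{k\leq n:\sum_{i\leq k}c_i(X_i)\geq Q\ell\Bigr\}\wedge n.
\]
Then $\{i\leq\tau\}\in\F_{i-1}$, and Lemma~\ref{lem:clock}(ii) gives
\begin{equation}\label{eq:budget}
 \sum_{i\leq\tau}c_i(X_i)\leq\sigma^2:=Q\ell+2Q^2.
\end{equation}
Introduce the stopped sums
\begin{align*}
 M&=\sum_{i\leq\tau}w_i(X_i),&
 N&=\sum_{i\leq\tau}S_{w_i}(Y_i,X_i),\\
 Z&=\sum_{i\leq\tau}(\log v_i-w_i)(X_i),&
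 Z'&=\sum_{i\leq\tau}(c_i/Q-w_i)(X_i).
\end{align*}
If $\tau<n$, the clock has reached $Q\ell$, so $M+Z'\geq\ell$. If $\tau=n$ and
$X\in A$, then $M+Z=\log g(X)\geq\ell$. Multiply by $R$, which vanishes when
$X\notin A$, and take expectations. Lemma~\ref{lem:comparison}, applied to the
functions $\1_{\{i\leq\tau\}}w_i$, gives $\E[RM]\leq\E[\1_A(X)N]$. Hence
\begin{equation}\label{eq:three-terms}
 \psi\ell\leq\E[\1_A(X)N]+\E[R\1_{\{\tau=n\}}Z]+\E[R\1_{\{\tau<n\}}Z'].
\end{equation}

\medskip
\noindent\emph{Step 2: Gaussian comparison.}
We apply Lemma~\ref{lem:gaussian} three times. Each time we take $B=Q$, the
clock increments $\1_{\{i\leq\tau\}}c_i(X_i)$, and $\sigma$ from
\eqref{eq:budget}. Note that $\log(2+\sigma/Q)\lesssim\log(2+1/\eta)$.

For $N$, use the filtration $(\cG_i)$. Given $\cG_{i-1}$, the functions $w_i$ and
$c_i$ are fixed and $X_i\sim K_{Y_i}$. The hypotheses follow from
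Lemma~\ref{lem:variance}, because $\osc w_i\leq bQ$ and $\Gamma_{w_i}\leq c_i$.
Thus
\begin{equation}\label{eq:N-bound}
 \E[\1_A(X)N]\leq\sigma I(\nu(A))+CQ\log(2+1/\eta).
\end{equation}
For $Z/3$ and $Z'/3$, use $(\F_i)$. Given $\F_{i-1}$, the law of $X_i$ is
$v_i\dd\lam_1$, so the hypotheses are those listed in
Lemma~\ref{lem:clock}(iii). Recall the standard bound
$I(x)\lesssim J(x):=x\sqrt{\log(e/x)}$, and note that $J$ is increasing on
$[0,1]$. Both $R\1_{\{\tau=n\}}$ and $R\1_{\{\tau<n\}}$ take values in $[0,1]$
and have mean at most $\psi$. Therefore
\begin{equation}\label{eq:Z-bound}
 \E[R\1_{\{\tau=n\}}Z]+\E[R\1_{\{\tau<n\}}Z']
 \leq C\sigma J(\psi)+CQ\log(2+1/\eta).
\end{equation}

\medskip
\noindent\emph{Step 3: absorbing the fluctuation terms.}
We have $\sigma/\ell\leq\sqrt\eta+2\eta$, and $I$ and $J$ are bounded. So
\eqref{eq:three-terms}--\eqref{eq:Z-bound} yield
\begin{equation}\label{eq:bootstrap}
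 \psi\leq\sqrt\eta\,I(\nu(A))+C\sqrt\eta\,J(\psi)+C\eta\log(2+1/\eta).
\end{equation}
As $\eta\leq1$, this already shows $\psi\lesssim\sqrt\eta$. Since $J$ increases
and $J(x)/x$ decreases, it follows that
$J(\psi)\lesssim J(\sqrt\eta)\lesssim\sqrt\eta\,\log(2+1/\eta)$. Inserting this
in \eqref{eq:bootstrap} proves \eqref{eq:upper}.
\end{proof}

\subsection{An explicit bound at every level}\label{sec:explicit}

We now specialize to the uniform hypercube. To avoid error terms we keep the
Cauchy--Schwarz step of \citet{Shaposhnikov2026}, but take the weights from the
martingale of $R$. We bound their energy from below by iterating a two-point
inequality, a technique familiar from \citet{Bobkov1997}. The inequality is
proved in Section~\ref{sec:two-point}.

\begin{lemma}\label{lem:two-point}
For $|\rho|<1$ and $r,h\in\R$,
\[
 \frac12\sum_{z=\pm1}(r+hz)^2\,\frac{\log(1+\rho z)}{1+\rho z}\leq h^2\log2.
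\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:explicit}]
Write $v_i(z)=1+\rho_iz$, where $|\rho_i|\leq a$, and put
\[
 R_i=\E[R\mid\F_i],\qquad h_i=\E[R_iX_i\mid\F_{i-1}],\qquad
 \mathcal S=\E\sum_{i=1}^nh_i^2.
\]
For $w_i(z)=h_iz$ we have $\Gamma_{w_i}(z)=2h_i^2\1_{\{h_iz>0\}}/b$. Hence
$\int\Gamma_{w_i}\dd K_y\leq\kappa_ah_i^2$ for both values of $y$. By
Lemma~\ref{lem:variance}, the sum $N=\sum_iS_{w_i}(Y_i,X_i)$ consists of
$(\cG_i)$-martingale differences, so $\E N=0$ and
$\E N^2\leq\kappa_a\mathcal S$. Lemma~\ref{lem:comparison} gives
\[
 \mathcal S=\E\Bigl[R\sum_ih_iX_i\Bigr]
 \leq\E\bigl[(\1_A(X)-\tfrac12)N\bigr]\leq\tfrac12\sqrt{\kappa_a\mathcal S}.
\]
Thus $\mathcal S\leq\kappa_a/4$.

Next let $V_i=R_i^2\log(u/g_i)$, with $g_i$ evaluated at $X$, and let
$\tau'=\inf\{i:g_i\geq u\}\wedge n$. Then $V_0=\psi^2\ell$. Also
$V_{\tau'}\leq0$, because either $g_{\tau'}\geq u$, or $\tau'=n$ and $R_n=R=0$.
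Given $\F_{i-1}$, the product $R_i(1+\rho_iX_i)$ is an affine function of $X_i$.
The definitions of $R_{i-1}$ and $h_i$ identify its coefficients:
\[
 R_i(1+\rho_iX_i)=R_{i-1}+h_iX_i.
\]
On $\{i\leq\tau'\}$ we have $\log(u/g_{i-1})>0$. On this event, Jensen's
inequality and Lemma~\ref{lem:two-point} give
\begin{align*}
 \E[V_i\mid\F_{i-1}]
 &=\E[R_i^2\mid\F_{i-1}]\log\frac u{g_{i-1}}
 -\frac12\sum_{z=\pm1}(R_{i-1}+h_iz)^2\frac{\log(1+\rho_iz)}{1+\rho_iz}\\
 &\geq V_{i-1}-h_i^2\log2.
\end{align*}
Summing up to $\tau'$ and taking expectations, we obtain
$\psi^2\ell\leq\mathcal S\log2\leq(\kappa_a\log2)/4$. This is
\eqref{eq:explicit}.
\end{proof}

\section{Scores and the entropy clock}\label{sec:scores}

This section contains the proofs of
Lemmas~\ref{lem:comparison}--\ref{lem:clock}. To a centered $w$ we attach the
Markov generator
\[
 L_wh(x)=\sum_{z\in\Omega}\lam_1(z)\,(w(x)-w(z))_+\,\bigl(h(z)-h(x)\bigr),
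\]
which jumps only toward smaller values of $w$. Exchanging $x$ and $z$ in the term
containing $h(z)$ gives
\begin{equation}\label{eq:ibp-lambda}
 -\av{L_wh}=\av{wh}.
\end{equation}
Moreover, $-L_wh(y)=\av{d_y}h(y)-\av{d_yh}$. Since $K_y=b\lam_1+a\delta_y$ and
$d_y(y)=0$, the definition \eqref{eq:score} gives
\begin{equation}\label{eq:ibp-K}
 -\int L_wh\dd K_y=b\av{wh}-a\av{d_yh}+a\av{d_y}h(y)
 =\int S_w(y,\cdot)\,h\dd K_y.
\end{equation}

\subsection{Level-set comparison}\label{sec:comparison}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Let $\mathcal L=\sum_iL_{w_i}$, where the $i$th term acts on the $i$th
coordinate. Once the other coordinates are fixed, $w_i$ is a fixed centered
function. Both $\lam$ and the law of $X$ given $Y$ are product measures, so
\eqref{eq:ibp-lambda} and \eqref{eq:ibp-K} can be applied in each coordinate.
Together with \eqref{eq:R}, they give
\[
 \E\Bigl[R\sum_iw_i(X_i)\Bigr]=-u\int\mathcal L\1_A\dd\lam,\qquad
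 \E\Bigl[\1_A(X)\sum_iS_{w_i}(Y_i,X_i)\Bigr]=-\int g\,\mathcal L\1_A\dd\lam.
\]
The jump rates are nonnegative, so $\mathcal L\1_A\leq0$ on $A$ and
$\mathcal L\1_A\geq0$ off $A$. Hence $(g-u)\mathcal L\1_A\leq0$ everywhere, and
integrating against $\lam$ proves the lemma.
\end{proof}

\subsection{Score variance}\label{sec:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
The uniform bound follows from $|w|\leq\osc w$, $0\leq d_y\leq\osc w$ and
$1+a/b=1/b$. Taking $h=1$ in \eqref{eq:ibp-K} shows that the mean is zero.

The value $S_w(y,y)$ is a weighted average of $w(y)$ and $\av{d_y}$. By
convexity,
\[
 K_y(\{y\})S_w(y,y)^2\leq b\lam_1(y)w(y)^2+a\av{d_y}^2.
\]
Adding the terms with $x\neq y$ and using $d_y(y)=0$, we get
\begin{align*}
 \int S_w(y,\cdot)^2\dd K_y
 &\leq b\Bigl\langle\Bigl(w-\frac abd_y\Bigr)^2\Bigr\rangle+a\av{d_y}^2\\
 &=b\av{w^2}-2a\av{wd_y}+\frac{a^2}b\av{d_y^2}+a\av{d_y}^2.
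\end{align*}
As $w$ is centered,
$-2\av{wd_y}=-2\av{w(d_y-\av{d_y})}\leq\av{w^2}+\av{d_y^2}-\av{d_y}^2$.
With $a+b=1$ this leaves
\[
 \int S_w(y,\cdot)^2\dd K_y\leq\av{w^2}+\frac ab\av{d_y^2}
 =\av{w^2}+a\Gamma_w(y).
\]
By symmetry,
$b\av{\Gamma_w}=\sum_{x,z}\lam_1(x)\lam_1(z)(w(x)-w(z))_+^2=\av{w^2}$.
The right side above therefore equals $\int\Gamma_w\dd K_y$.
\end{proof}

\subsection{Entropy clock}\label{sec:clock}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
(i) By \eqref{eq:slope}, $\osc w\leq\omega(\beta)-\omega(b)\leq bQ$. Since
$\av v=1$,
\[
 \av{vw}=\av{(v-1)\omega(v)}=H.
\]
If $w(x)>w(z)$, then $v(x)>v(z)$, and \eqref{eq:slope} gives
$v(x)(w(x)-w(z))\leq bQ(v(x)-v(z))$. Consequently
\begin{align*}
 \av{v\Gamma_w}
 &=\frac1b\sum_{x,z}\lam_1(x)\lam_1(z)\,v(x)\,(w(x)-w(z))_+^2\\
 &\leq Q\sum_{x,z}\lam_1(x)\lam_1(z)\,(v(x)-v(z))\,(w(x)-w(z))_+
 =Q\av{vw}=QH,
\end{align*}
where the last sum was evaluated by \eqref{eq:ibp-lambda}.

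(ii) Part (i) shows that $c\geq\Gamma_w$, and $\av{vc}=QH$ holds by definition.
Also $\Gamma_w\leq(\osc w)^2/b\leq Q^2$ and $H=\av{vw}\leq\osc w\leq Q$. Hence
$c\leq2Q^2$.

(iii) Under $v\dd\lam_1$, the functions $\log v$, $w$ and $c/Q$ all have mean
$H$, so $\av{v\zeta}=0$ in both cases. The bound $|\zeta|\leq3Q$ follows from
$|w|\leq Q$, \eqref{eq:Q-size} and (ii). It remains to bound the variance
$\Var_v\zeta$ under $v\dd\lam_1$. We use that $\Var_v\zeta\leq\av{v(\zeta-t)^2}$
for every constant $t$.

The function $\log v-w$ differs by a constant from $1-\chi(v)$, where
$\chi(s)=\log s/(s-1)$ and $\chi(1)=1$. We have $1\leq\chi(s)\leq s^{-1/2}$ for
$s\leq1$, and $1/s\leq\chi(s)\leq1$ for $s\geq1$. These bounds and Taylor's
formula give
\[
 s\bigl(1-\chi(s)\bigr)^2\leq\frac{(s-1)^2}{\max\{1,s\}}\leq2(s\log s-s+1).
\]
Thus $\Var_v(\log v-w)\leq2H\leq4QH$, because $Q\geq1/2$.

For the second function, apply \eqref{eq:slope} to the two points $1$ and
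$s\in[b,\beta]$. This gives $s|\omega(s)-1|\leq Q|s-1|$. Since $\omega(s)-1$ has
the sign of $s-1$,
\[
 \Var_vw\leq\av{v(\omega(v)-1)^2}\leq Q\av{(v-1)(\omega(v)-1)}=QH.
\]
By (ii), $\Var_v(c/Q)\leq\av{vc^2}/Q^2\leq2QH$. Hence
$\Var_v(c/Q-w)\leq6QH$. Both variances are at most $9QH=9\av{vc}$.
\end{proof}

\section{Technical Results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:gaussian}}\label{sec:gaussian}

By scaling, assume $B=1$. Let $\gamma$ be a standard normal variable, fix
$z\in\R$, and define $U(x,s)=\E(x-z+\sqrt s\,\gamma)_+$ for $s>0$. Then
\[
 U(x,s)\geq(x-z)_+,\qquad
 2U_s=U_{xx}=\frac1{\sqrt s}\,\varphi\Bigl(\frac{x-z}{\sqrt s}\Bigr)\geq0.
\]
It follows that $|U_{xxx}|+|U_{xs}|+|U_{ss}|\lesssim1/s$ for $s\geq1$, uniformly
in $x$ and $z$. Put
\[
 N_i=\sum_{k\leq i}\xi_k,\qquad s_i=\sigma^2+2-\sum_{k\leq i}c_k,
\]
so that $2\leq s_i\leq s_{i-1}\leq2s_i$. Expanding first in $s$ and then in $x$,
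we find
\[
 U(N_i,s_i)-U(N_{i-1},s_{i-1})
 \leq U_x\xi_i+\frac12U_{xx}(\xi_i^2-c_i)
 +C\,\frac{|\xi_i|^3+|\xi_i|c_i+c_i^2}{s_{i-1}},
\]
with the derivatives evaluated at the $\cH_{i-1}$-measurable point
$(N_{i-1},s_{i-1})$. Given $\cH_{i-1}$, the first term on the right has mean zero
and the second has nonpositive mean. The third has mean at most
$C\E[c_i\mid\cH_{i-1}]/s_{i-1}$, since $|\xi_i|\leq1$ and $c_i\leq2$. On every
path,
\[
 \sum_i\frac{c_i}{s_{i-1}}\leq\sum_i\log\frac{s_{i-1}}{s_i}
 \leq\log\Bigl(1+\frac{\sigma^2}2\Bigr).
\]
Summing over $i$ and using $U(0,\sigma^2+2)\leq\E(\sigma\gamma-z)_++\sqrt2$, we
obtain
\[
 \E(N_n-z)_+\leq\E(\sigma\gamma-z)_++C\log(2+\sigma).
\]
If $\E W\in\{0,1\}$, then $\E[WN_n]=0$ and there is nothing to prove. Otherwise
choose $z=\sigma z_0$ with $\P(\gamma>z_0)=\E W$. The lemma then follows from
$WN_n\leq(N_n-z)_++zW$ and
\[
 \E(\sigma\gamma-z)_++z\E W=\sigma\varphi(z_0)=\sigma I(\E W).
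\]

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

\noindent\emph{Step 1: lowering the level.}
Let $f_0$ be a probability density on $\Omega^m$. Put
$\alpha=\lam(\{T_af_0\geq u_0\})$ and $k=\lfloor u_0/u\rfloor$. On
$(\Omega^m)^k$, consider the density
\[
 f(x^{(1)},\dots,x^{(k)})=\frac1k\sum_{r=1}^kf_0(x^{(r)}).
\]
We have $T_af\geq u$ as soon as $T_af_0(x^{(r)})\geq u_0$ for some $r$. Markov's
inequality gives $k\alpha\leq1/u$, so
\[
 \Psi(u)\geq u\bigl(1-(1-\alpha)^k\bigr)
 \geq uk\alpha\Bigl(1-\frac{k\alpha}2\Bigr)
 \geq\frac{uk}{u_0}\Bigl(1-\frac1{2u}\Bigr)u_0\alpha.
\]
Taking the supremum over $m$ and $f_0$ proves \eqref{eq:monotone}.

\medskip
\noindent\emph{Step 2: a point mass.}
Assume $\eta\leq\eta_0$ with $\eta_0$ small, and let
\[
 m=\left\lceil\frac{\ell+\log(1/\eta)}D\right\rceil,\qquad j=\lceil mq\rceil.
\]
Since $D\leq Q$ and $1/\ell\leq2\eta$,
\begin{equation}\label{eq:mD}
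 \ell\leq mD\leq\ell\bigl(1+C\eta\log(1/\eta)\bigr).
\end{equation}
By \eqref{eq:Q} and $q\geq a$,
\begin{equation}\label{eq:binomial-variance}
 s^2:=mq(1-q)=\frac{q^2}{a^2}\cdot\frac{mD}Q\geq\frac1\eta.
\end{equation}
Choose $o\in\Omega$ with $\lam_1(o)=p$, and let
$f_0=p^{-m}\1_{\{(o,\dots,o)\}}$ on $\Omega^m$. If $L(x)$ counts the coordinates
of $x$ equal to $o$, then $T_af_0=\beta^Lb^{m-L}$. For $u_0=\beta^jb^{m-j}$ we
therefore have
\[
 \{T_af_0\geq u_0\}=\{L\geq j\},\qquad u_0\geq e^{mD}\geq u/\eta.
\]
Under $\lam$, the count $L$ is binomial with parameters $m$ and $p$. Write
$P_k=\lam(L=k)$. Summing $(k-mp)P_k=(1-p)(kP_k-(k+1)P_{k+1})$ over $k\geq j$
gives de~Moivre's identity
\begin{equation}\label{eq:de-moivre}
 \sum_{k\geq j}(k-mp)P_k=j(1-p)P_j.
\end{equation}
For $j\leq k\leq m$ we have $P_{k+1}/P_k\leq(1-q)p/(q(1-p))=b/\beta$. So the
conditional mean of $L-j$ given $L\geq j$ is at most $b/(\beta-b)$, and that of
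$L-mp$ is at most
\[
 m(q-p)+1+\frac b{\beta-b}=ma(1-p)+\frac qa
 =ma(1-p)\Bigl(1+\frac{bQ}{mD}\Bigr)\leq ma(1-p)(1+\eta).
\]
Combining this with \eqref{eq:de-moivre} and $j\geq mq$, we get
\begin{equation}\label{eq:point-mass}
 \Psi(u_0)\geq u_0\lam(L\geq j)\geq\frac q{a(1+\eta)}\,u_0P_j
 =\frac q{a(1+\eta)}\binom mjq^j(1-q)^{m-j}.
\end{equation}

\medskip
\noindent\emph{Step 3: evaluating the constant.}
Let $\hat q=j/m$, so that $0\leq\hat q-q\leq1/m$. Then $j\geq s^2$,
$m-j\geq s^2-1$ and $m\hat q(1-\hat q)\leq s^2+1$. The inequality
$\log x\leq x-1$ gives
\[
 \Delta:=j\log\frac{\hat q}q+(m-j)\log\frac{1-\hat q}{1-q}
 \leq\frac{m(\hat q-q)^2}{q(1-q)}\leq\frac1{s^2}.
\]
By Stirling's formula and $s^{-2}\leq\eta$,
\[
 \binom mjq^j(1-q)^{m-j}
 \geq\frac{\exp\bigl(-\Delta-\frac1{12j}-\frac1{12(m-j)}\bigr)}
 {\sqrt{2\pi m\hat q(1-\hat q)}}
 \geq\frac{1-C\eta}{\sqrt{2\pi}\,s}.
\]
Together with \eqref{eq:mD}, \eqref{eq:binomial-variance} and
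\eqref{eq:point-mass}, this shows
\[
 \Psi(u_0)\geq(1-C\eta)\sqrt{\frac Q{2\pi mD}}
 \geq\bigl(1-C\eta\log(1/\eta)\bigr)\sqrt{\frac\eta{2\pi}}.
\]
Finally, $u/u_0\leq\eta$ and $1/(2u)\leq1/(2\ell)\leq\eta$. Hence
\eqref{eq:monotone} gives $\Psi(u)\geq(1-\eta)^2\Psi(u_0)$, and \eqref{eq:lower}
follows.

\subsection{Proof of Lemma~\ref{lem:two-point}}\label{sec:two-point}

The case $\rho=0$ is trivial, and by symmetry we may assume $0<\rho<1$. Define
the positive numbers
\[
 \alpha_\pm=\frac{1\pm\rho}{|\log(1\pm\rho)|}
 =\frac1\rho\int_0^1(1\pm\rho)^{1+\theta}\dd\theta.
\]
For $\theta\in[0,1]$, the function
$\rho\mapsto(1+\rho)^{1+\theta}-(1-\rho)^{1+\theta}$ is concave on $[0,1]$. It
vanishes at $0$ and equals $2^{1+\theta}$ at $1$, so it is at least
$2^{1+\theta}\rho$. Integrating in $\theta$ gives
$\alpha_+\geq\alpha_-+2/\log2$. Write $r+h=(r-h)+2h$. By Cauchy--Schwarz,
\[
 (r+h)^2\leq\Bigl(\alpha_-+\frac2{\log2}\Bigr)
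 \Bigl(\frac{(r-h)^2}{\alpha_-}+2h^2\log2\Bigr)
 \leq\alpha_+\Bigl(\frac{(r-h)^2}{\alpha_-}+2h^2\log2\Bigr).
\]
Thus $(r+h)^2/\alpha_+-(r-h)^2/\alpha_-\leq2h^2\log2$, which is the claim.

\begin{thebibliography}{99}

\bibitem[Ball et~al.(2013)]{Ball2013}
K.~Ball, F.~Barthe, W.~Bednorz, K.~Oleszkiewicz, and P.~Wolff.
$L^1$-smoothing for the Ornstein--Uhlenbeck semigroup.
\emph{Mathematika}, 59(1):160--168, 2013.

\bibitem[Bobkov(1997)]{Bobkov1997}
S.~G. Bobkov.
An isoperimetric inequality on the discrete cube, and an elementary proof of the
isoperimetric inequality in Gauss space.
\emph{Annals of Probability}, 25(1):206--214, 1997.

\bibitem[Bolthausen(1982)]{Bolthausen1982}
E.~Bolthausen.
Exact convergence rates in some martingale central limit theorems.
\emph{Annals of Probability}, 10(3):672--688, 1982.

\bibitem[Chen(2025)]{Chen2025}
Y.~Chen.
Talagrand's convolution conjecture up to loglog via perturbed reverse heat.
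\emph{arXiv:2511.19374}, 2025.

\bibitem[Eldan and Lee(2018)]{EldanLee2018}
R.~Eldan and J.~R. Lee.
Regularization under diffusion and anticoncentration of the information content.
\emph{Duke Mathematical Journal}, 167(5):969--993, 2018.

\bibitem[Lehec(2016)]{Lehec2016}
J.~Lehec.
Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup.
\emph{Annales de la Facult\'e des sciences de Toulouse: Math\'ematiques},
25(1):191--204, 2016.

\bibitem[Lu et~al.(2026)]{LuGuoFang2026}
J.~Lu, S.~Guo, and E.~X. Fang.
Weak-type bounds for convolution on the Boolean hypercube.
\emph{arXiv:2608.15515}, 2026.

\bibitem[Marsh(2026)]{Marsh2026}
A.~Marsh.
Talagrand's convolution bound for tensor powers of finite-state Markov
semigroups.
\emph{arXiv:2611.14869}, 2026.

\bibitem[R\"ollin(2017)]{Rollin2017}
A.~R\"ollin.
On quantitative bounds in the mean martingale central limit theorem.
\emph{arXiv:1710.09115}, 2017.

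\bibitem[Shaposhnikov(2026)]{Shaposhnikov2026}
A.~Shaposhnikov.
Some remarks on Talagrand's convolution conjecture.
\emph{arXiv:2609.11290}, 2026.

\bibitem[Talagrand(1989)]{Talagrand1989}
M.~Talagrand.
A conjecture on convolution operators, and a non-Dunford--Pettis operator on
$L^1$.
\emph{Israel Journal of Mathematics}, 68(1):82--88, 1989.

\bibitem[Talagrand(2016)]{Talagrand2016}
M.~Talagrand.
Regularization from $L^1$ by convolution.
\url{https://michel.talagrand.net/prizes/convolution.pdf}, 2016.

\bibitem[Xiang and Zhang(2026)]{XiangZhang2026}
Y.~Xiang and Z.~Zhang.
Layerwise terminal discrepancy in Chen's reverse-heat coupling on the Boolean
cube.
\emph{arXiv:2606.04573}, 2026.

\end{thebibliography}

\end{document}
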